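\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\cc}{\mathrm{c}}

\begin{document}

\title[Atomic blocks for $0<p\le1$]{Atomic blocks for noncommutative martingales\\ in the range $0<p\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conde-Alonso and Parcet decomposed the martingale Hardy space $\HH_1$ of an arbitrary filtration into atomic blocks, and asked whether this persists for $p<1$. Their blocks do not describe $\HH_p$ in that range. We prove that blocks made of tent atoms do, for every $0<p\le1$ and every noncommutative filtration. The same construction decomposes the conditioned space $\hh_p^\cc$ into atoms with $p$-summable coefficients, which was known only in a weak form. For classical martingales we also identify the dual of $\HH_p$ for $0<p<1$, with no regularity assumption.
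\end{abstract}

\maketitle

\section*{{\bf Introduction}}

Fix a probability space $(\Omega,\Sigma,\mu)$ and a filtration $(\Sigma_n)_{n\ge1}$ generating $\Sigma$, with conditional expectations $\E_n$. Put $\E_0=0$, $\Delta_n=\E_n-\E_{n-1}$, $f_n=\E_nf$ and $df_n=\Delta_nf$. A \emph{finite martingale} will be a bounded function measurable for some $\Sigma_n$. For $0<p\le1$, the Hardy spaces $\HH_p(\Omega)$ and $\hh_p(\Omega)$ are the completions of the finite martingales under $\|S(f)\|_p$ and $\|s(f)\|_p$, where
$$S(f)^2=\sum_{n\ge1}|df_n|^2,\qquad s(f)^2=|f_1|^2+\sum_{n\ge2}\E_{n-1}|df_n|^2 .$$
Let $p<q\le\infty$. A finite martingale $a$ is a \emph{$(p,q)$-atom} if it lies in the unit ball of $L_p(\Sigma_1)$, or if for some $k\ge1$ and $A\in\Sigma_k$
$$\E_ka=0,\qquad \operatorname{supp}a\subset A,\qquad \|s(a)\|_q\le\mu(A)^{\frac1q-\frac1p}.$$
The series $\sum_i\lambda_ia_i$ of atoms with $\sum_i|\lambda_i|^p<\infty$ form the space $\hh^p_{\mathrm{at},q}(\Omega)$, quasi-normed by $\inf(\sum_i|\lambda_i|^p)^{1/p}$. By the work of Herz and Weisz \cite{He,W} it equals $\hh_p(\Omega)$. It also equals $\HH_p(\Omega)$ for regular filtrations, but not in general.

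To treat arbitrary filtrations, Conde-Alonso and Parcet \cite{CP} adapted the atomic blocks of Tolsa \cite{To}. In a block, cancellation is imposed on the whole, while size and support are imposed on the pieces. Apart from $\Sigma_1$-measurable functions, their blocks are the sums $b=\sum_j\lambda_ja_j$ with $\E_kb=0$ and
\begin{equation}\label{CPblock}\tag{$*$}
\operatorname{supp}a_j\subset A_j\in\Sigma_{k_j},\qquad k_j\ge k,\qquad \|a_j\|_q\le\frac{\mu(A_j)^{\frac1q-\frac1p}}{k_j-k+1}.
\end{equation}
The size of $b$ is $\inf\sum_j|\lambda_j|$, and the blocks generate a space $\HH^p_{\mathrm{atb},q}$. The main theorem of \cite{CP} is $\HH_1\simeq\HH^1_{\mathrm{atb},q}$, for classical and noncommutative martingales. Problem 3.1 of that paper asks whether $\HH_p=\HH^p_{\mathrm{atb},q}$ for $p<1$, and whether a certain Lipschitz class $\Lambda_{p,q}$ is the dual of $\HH_p$.

For noncommutative martingales the range $p<1$ is a problem already for the conditioned column space $\hh_p^\cc$. Bekjan, Chen, Perrin and Yin \cite{BCPY} decomposed $\hh_1^\cc$ into atoms by duality and left $p<1$ open, see also \cite{HM}. The closest result to ours is due to Chen, Randrianantoanina and Xu \cite{CRX}. They decompose $\hh_p^\cc$ into algebraic atoms, and deduce a decomposition into true atoms with coefficients in $\ell_1$ instead of $\ell_p$. This determines the dual of $\hh_p^\cc$, see also \cite{HMW}, but not its quasi-norm. To our knowledge the decomposition with coefficients in $\ell_p$ has remained open.

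Both questions of \cite[Problem 3.1]{CP} turn out to have a negative answer. In fact the $\HH_p$ quasi-norm does not control the $L_p$ quasi-norm for $p<1$, so the object to be cut into pieces is the sequence $db$ and not the function $b$. A finite adapted sequence $a=(a_n)$ of bounded functions is a \emph{tent $(p,q)$-subatom} with data $(k,A)$ if $A\in\Sigma_k$ and
\begin{itemize}
\item $a_n=0$ for $n<k$,
\item $\operatorname{supp}a_n\subset A$ for all $n$,
\item $\big\|(\sum_n|a_n|^2)^{1/2}\big\|_q\le\mu(A)^{\frac1q-\frac1p}$.
\end{itemize}
These are martingale analogues of the tent space atoms of Coifman, Meyer and Stein \cite{CMS}. A \emph{tent block} is a finite martingale $b$ written as a finite sum $db=\sum_j\lambda_ja^j$ of tent subatoms. Its size $|b|_{p,q}$ is the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$ over such representations. We set
$$\HH^p_{\mathrm{tb},q}(\Omega)=\Big\{f=\sum_ib_i\ \Big|\ \sum_i|b_i|_{p,q}^p<\infty\Big\},\qquad \|f\|_{\HH^p_{\mathrm{tb},q}}^p=\inf\sum_i|b_i|^p_{p,q}.$$
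The column versions of these notions are given in Section \ref{SectNC}.

\begin{TheoA}
Let $0<p\le1$ and $p<q\le\infty$. For every filtration of a noncommutative probability space $(\M,\tau)$ we have
$$\HH_p^\cc(\M)=\HH^{p,\cc}_{\mathrm{tb},q}(\M)\qquad\mbox{and}\qquad \hh_p^\cc(\M)=\hh^{p,\cc}_{\mathrm{at},q}(\M).$$
More precisely,
$$\|f\|^p_{\HH_p^\cc}\le\|f\|^p_{\HH^{p,\cc}_{\mathrm{tb},q}}\le60\,\|f\|^p_{\HH_p^\cc},\qquad \|f\|^p_{\hh_p^\cc}\le\|f\|^p_{\hh^{p,\cc}_{\mathrm{at},q}}\le60\,\|f\|^p_{\hh_p^\cc}.$$
\end{TheoA}

For commutative $\M$ this is a standard stopping time argument. Two lemmas make that argument work for operators. One bounds the trace of Cuculescu's projections by a logarithm of the square function. The other stops a martingale, keeping its square function bounded, by a matrix completion. At $p=1$ we recover the decomposition of \cite{CP}. For regular filtrations we obtain atoms bounded in operator norm for all $p\le1$, see Corollary \ref{bounded}.

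For classical martingales we also find the space which replaces $\Lambda_{p,q}$. Let
$$0<p<1,\qquad \alpha=\frac1p-1,\qquad\gamma=\frac{1-p}{2-p}.$$
We refer to the atoms of a $\sigma$-algebra as \emph{cells}. Let $w_n$ be the function equal to $\mu(C)$ on each cell $C$ of $\Sigma_n$ and to $0$ elsewhere. On each cell $B$ of $\Sigma_{n-1}$ put
$$\rho_n=\inf\big\{\mu(C)/\mu(B)\ \big|\ C\in\Sigma_n,\ C\subset B,\ \mu(C)>0\big\},$$
and put $\rho_n=0$ elsewhere. For $\phi\in L_2(\Omega)$, let $\|\phi\|_{\mathcal{L}_p}$ be the infimum of the $t>0$ for which there are $\Sigma_{n-1}$-measurable functions $v_n$, with $v_1=0$, such that for all $n,k\ge1$
\begin{gather}
|d\phi_n-v_n|\le t\,w_n^\alpha,\tag{L1}\label{L1}\\
\E_k\sum_{n>k}\Big(|d\phi_n|^2+|v_n|^2\chi_{\{|v_n|>t\,w_k^\alpha\rho_n^\gamma\}}\Big)\le t^2w_k^{2\alpha}.\tag{L2}\label{L2}
\end{gather}

\begin{TheoB}
Let $0<p<1$. For every filtration, the continuous functionals on $\HH_p(\Omega)$ are exactly those given on finite martingales by $L_\phi(f)=\int f\phi\,d\mu$ with $\|\phi\|_{\mathcal{L}_p}<\infty$. Moreover $\|L_\phi\|\sim\|\phi\|_{\mathcal{L}_p}$, with constants depending only on $p$.
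\end{TheoB}

Without the terms $v_n$, condition \eqref{L2} is the Lipschitz condition which describes the dual of $\hh_p(\Omega)$ \cite{He,W}. We know of no earlier explicit description of $\HH_p(\Omega)^*$ for arbitrary filtrations. Theorem B is proved in Section \ref{SectDual} by means of a smaller class of blocks. Section \ref{SectEx} contains the counterexamples to \cite[Problem 3.1]{CP}. It also shows that the smaller class does not suffice for noncommutative martingales, for which we have not identified the dual.

\section{{\bf Noncommutative martingales}}\label{SectNC}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $(\M_n)_{n\ge1}$ be an increasing sequence of unital von Neumann subalgebras with weak-$*$ dense union, and let $\E_n$ be the trace preserving conditional expectations. Finite martingales are the elements of $\bigcup_n\M_n$. With $|x|^2=x^*x$, the formulas of the Introduction define $S_\cc$, $s_\cc$, $\HH_p^\cc(\M)$ and $\hh_p^\cc(\M)$. The $p$-th powers of both quasi-norms are subadditive, since both spaces embed isometrically in noncommutative $L_p$ spaces \cite{PX,J}.

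Column atoms and column tent subatoms are defined as before, with two changes. The set $A$ becomes a nonzero projection $e\in\M_k$, with $\tau(e)$ in place of $\mu(A)$. The support conditions become $a=ae$ and $a_n=a_ne$. This gives the spaces in Theorem A. Row notions are obtained by taking adjoints. By H\"older's inequality, the square function of a tent subatom and the conditioned square function of an atom lie in the unit ball of $L_p(\M)$. So the defining series converge in $\HH_p^\cc(\M)$ and $\hh_p^\cc(\M)$ respectively, and the lower estimates in Theorem A hold.

In the next three lemmas we fix positive operators $D_n\in\M_n$ for $1\le n\le N$, and write $A_n=D_1+\dots+D_n$ and $A_0=0$. Cuculescu's projections \cite{Cu} at height $\sigma>0$ are given by $Q_0=\one$ and
$$Q_n=Q_{n-1}\,\chi_{[0,\sigma^2]}(Q_{n-1}A_nQ_{n-1})\in\M_n .$$
They decrease, $Q_n$ commutes with $Q_{n-1}A_nQ_{n-1}$, and with $P_n=Q_{n-1}-Q_n$ we have
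$$Q_nA_nQ_n\le\sigma^2Q_n,\qquad P_nA_nP_n\ge\sigma^2P_n .$$
We shall use one elementary fact twice. Suppose that $B\ge0$, that $Q$ is a projection and that $QBQ$ has an inverse $G$ in $Q\M Q$. Then $GBG=G$, so $B^{1/2}GB^{1/2}$ is a projection. Hence
\begin{equation}\label{schur}
BGB\le B,\qquad\mbox{and}\qquad G\le B^{-1}\ \mbox{ if $B$ is invertible.}
\end{equation}

The usual bound $\tau(\one-Q_N)\le\sigma^{-2}\tau(A_N)$ requires the square function to be in $L_2$. It is the limit case $s\to0$ of our first lemma. The log-determinant used in the proof is a familiar potential in sequential least squares \cite{LW}.

\begin{lemma}\label{logdet}
For every $s>0$,
$$\log(1+s\sigma^2)\,\tau(\one-Q_N)\le\tau\big(\log(\one+sA_N)\big).$$
\end{lemma}

\begin{proof}
Put $F(Q,A)=\tau(\log(\one+sQAQ))$. Fix $n$ and a projection $Q$. Let $B_t=\one+s(A_{n-1}+tD_n)$, and let $G_t$ be the inverse of $QB_tQ$ in $Q\M Q$. Differentiating under the trace and using \eqref{schur},
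\begin{align*}
F(Q,A_n)-F(Q,A_{n-1})&=s\int_0^1\tau(G_tD_n)\,dt\\
&\le s\int_0^1\tau(B_t^{-1}D_n)\,dt=F(\one,A_n)-F(\one,A_{n-1}).
\end{align*}
The commutation property gives
$$F(Q_{n-1},A_n)=F(P_n,A_n)+F(Q_n,A_n)\ge\log(1+s\sigma^2)\,\tau(P_n)+F(Q_n,A_n).$$
Taking $Q=Q_{n-1}$ above, we find
$$\log(1+s\sigma^2)\,\tau(P_n)+F(Q_n,A_n)-F(Q_{n-1},A_{n-1})\le F(\one,A_n)-F(\one,A_{n-1}).$$
Sum over $n$ and discard $F(Q_N,A_N)\ge0$.
\end{proof}

In the commutative case $\sum_nQ_nD_nQ_n\le\sigma^2$. For operators this sum involves a triangular truncation, and we correct $Q_n$ to keep it bounded. The correction is a form of Parrott's completion \cite{Pa}, carried out one row at a time as in the proof by completion of Arveson's distance formula \cite{Ar}. Other bounded truncations based on Cuculescu's projections appear in \cite{CRX,R2}.

\begin{lemma}\label{stop}
There are $m_n\in\M_n$ such that
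$$m_nQ_n=Q_n,\qquad\|m_n\|_\infty\le\sqrt2,\qquad\sum_{n=1}^Nm_n^*D_nm_n\le2\sigma^2\one .$$
\end{lemma}

\begin{proof}
Assume that $m_1,\dots,m_{n-1}$ have been chosen with $m_kQ_k=Q_k$ and
$$R=2\sigma^2\one-\sum_{k<n}m_k^*D_km_k\ge0 .$$
Since $m_kQ_n=Q_n$ for $k<n$, we have
$$Q_nRQ_n=2\sigma^2Q_n-Q_nA_{n-1}Q_n\ge\sigma^2Q_n+Q_nD_nQ_n .$$
So $Q_nRQ_n$ has an inverse $G\le\sigma^{-2}Q_n$ in $Q_n\M_nQ_n$. Define $m_n=GR$. Then $m_nQ_n=Q_n$, and by \eqref{schur}
$$m_n^*D_nm_n=RG\,(Q_nD_nQ_n)\,GR\le RGRGR=RGR\le R .$$
This allows the induction to continue. Finally, $R\le2\sigma^2\one$ gives $m_nm_n^*=GR^2G\le2\sigma^2G\le2$.
\end{proof}

\begin{lemma}\label{partition}
Let $0<p\le1$ and $A_N\ne0$. There is a finite family of numbers $t_i>0$, integers $k_i\ge1$, nonzero projections $e_i\in\M_{k_i}$ and operators $u_{in}\in\M_n$ such that
\begin{itemize}
\item[i)] $\sum_iu_{in}=\one$ for $1\le n\le N$,
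\item[ii)] $u_{in}=u_{in}e_i$, and $u_{in}=0$ for $n<k_i$,
\item[iii)] $\sum_nu_{in}^*D_nu_{in}\le t_i^2e_i$,
\item[iv)] $\sum_it_i^p\tau(e_i)\le58\,\tau(A_N^{p/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in\Z$, let $Q_n^j$ and $m_n^j$ correspond to the height $\sigma_j=2^{j/p}$, and put $\theta_j=\tau(\one-Q_N^j)$.

\smallskip\noindent\textbf{Step 1.} Apply Lemma \ref{logdet} with $s=\sigma_{j-1}^{-2}$. Since $p\log(1+4^{1/p})\ge\log4$ and $p\log(1+y)\le\log(1+y^p)$ for $y\ge0$, we get
$$\theta_j\log4\le\tau\big(\log(\one+4^{1-j}A_N^p)\big).$$
For $y\ge0$, comparison with an integral gives
$$\sum_{j\in\Z}2^j\log(1+4^{1-j}y^2)\le2\int_0^\infty\log\Big(1+\frac{4y^2}{u^2}\Big)du=4\pi y .$$
Therefore
\begin{equation}\label{levels}
\sum_{j\in\Z}2^j\theta_j\le\frac{4\pi}{\log4}\,\tau(A_N^{p/2}).
\end{equation}

\noindent\textbf{Step 2.} Fix $j_0\in\Z$ and take $j_1>j_0$ with $\sigma_{j_1}^2\ge\|A_N\|_\infty$. Then $Q_n^{j_1}=\one$, so $m_n^{j_1}=\one$ and
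$$\one=m_n^{j_0}+\sum_{j_0\le j<j_1}(m_n^{j+1}-m_n^j).$$
The projections $r_n^j=Q_n^j\wedge Q_n^{j+1}\in\M_n$ decrease in $n$ and satisfy
$$(m_n^{j+1}-m_n^j)\,r_n^j=0,\qquad\tau(\one-r_N^j)\le\theta_j+\theta_{j+1}.$$
For $i=(j,k)$ with $j_0\le j<j_1$ and $1\le k\le N$, set
$$k_i=k,\quad e_i=r^j_{k-1}-r^j_k,\quad u_{in}=(m_n^{j+1}-m_n^j)e_i,\quad t_i=\sqrt2(\sigma_j+\sigma_{j+1}),$$
and omit $i$ if $e_i=0$. Add one index $i=0$, with $k_0=1$, $e_0=\one$, $u_{0n}=m_n^{j_0}$ and $t_0=\sqrt2\sigma_{j_0}$.

If $n<k$, then $e_{(j,k)}\le r_n^j$ and so $u_{(j,k)n}=0$. This proves ii), and shows that $u_{in}\in\M_n$. Property i) follows from $\sum_ke_{(j,k)}=\one-r_N^j$. By Lemma \ref{stop}, the column $(D_n^{1/2}m_n^j)_n$ has norm at most $\sqrt2\sigma_j$, so iii) follows from the triangle inequality. Finally $t_{(j,k)}^p\le3\sqrt2\cdot2^j$, and \eqref{levels} yields
$$\sum_{i\ne0}t_i^p\tau(e_i)\le3\sqrt2\sum_{j\ge j_0}2^j(\theta_j+\theta_{j+1})\le\frac{18\sqrt2\,\pi}{\log4}\,\tau(A_N^{p/2}).$$
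The last constant is smaller than $58$. Since $t_0\to0$ as $j_0\to-\infty$, we obtain iv).
\end{proof}

\begin{proof}[Proof of Theorem A]
Only the upper estimates remain, and by H\"older's inequality we may take $q=\infty$. Let $f\in\M_N$ be nonzero.

Apply Lemma \ref{partition} to $D_n=|df_n|^2$ and put $\lambda_i=t_i\tau(e_i)^{1/p}$. By ii) and iii), the sequence $a^i=(\lambda_i^{-1}df_nu_{in})_n$ is a column tent $(p,\infty)$-subatom with data $(k_i,e_i)$. By i) and iv),
\begin{equation}\label{tent}
df=\sum_i\lambda_ia^i,\qquad\sum_i\lambda_i^p\le58\,\|f\|_{\HH_p^\cc}^p .
\end{equation}

For the conditioned space we may assume $f\neq f_1$. Apply the lemma to $D_n=\E_n|df_{n+1}|^2$ and put $y_i=\sum_ndf_{n+1}u_{in}$. As $u_{in}\in\M_n$, the summands are the martingale differences of $y_i$. Thus
$$f=f_1+\sum_iy_i,\qquad\E_{k_i}y_i=0,\qquad y_i=y_ie_i,\qquad s_\cc(y_i)^2\le t_i^2e_i .$$
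So $y_i$ is $t_i\tau(e_i)^{1/p}$ times a column $(p,\infty)$-atom. Counting $f_1$ as well, the $p$-th powers of the coefficients add up to at most $59\|f\|_{\hh_p^\cc}^p$.

In either Hardy space, a general $f$ is the sum of a series of finite martingales $f^l$ with $\sum_l\|f^l\|^p\le\frac{60}{59}\|f\|^p$. Decomposing each $f^l$ completes the proof.
\end{proof}

We now pass to size conditions in operator norm. These require the mixed space $\HH_p(\M)=\HH_p^\cc(\M)+\HH_p^{\mathrm r}(\M)$, where the sum is taken among difference sequences. A \emph{weak atom} is an operator $y-\E_{k-1}y$, where $y$ is a finite martingale and, for some projection $e\in\M_k$,
$$y=ye\ \mbox{ or }\ y=ey,\qquad\|y\|_\infty\le\tau(e)^{-1/p}.$$
Compare \cite[Section 2.1]{CP}. The filtration is \emph{regular} if there is a constant $R$ with $x\le R\,\E_{n-1}x$ for all $n\ge2$ and all positive $x\in\M_n$.

\begin{corollary}\label{bounded}
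Assume that $p=1$, or that $0<p<1$ and the filtration is regular. Then
$$\|f\|_{\HH_p(\M)}^p\sim\inf\Big\{\sum_i|\lambda_i|^p\ \Big|\ f=\sum_i\lambda_i\mathrm{w}_i,\ \mathrm{w}_i\mbox{ weak atom}\Big\}.$$
The constants depend only on $p$ and, when $p<1$, on $R$.
\end{corollary}

\begin{proof}
\textbf{Step 1.} We claim that if $y=ye$ with $e\in\M_k$, then
\begin{equation}\label{weak}
\|y-\E_{k-1}y\|_{\HH_p^\cc}\lesssim\tau(e)^{\frac1p-\frac12}\|y\|_2 .
\end{equation}
The sequence $(\E_ky,dy_{k+1},dy_{k+2},\dots)$, started at time $k$, is the right hand side times a tent $(p,2)$-subatom. So we need only bound $\|\E_{k-1}y\|_p$ for $k\ge2$. This is immediate for $p=1$. In the regular case let $\tilde e\in\M_{k-1}$ be the support of $v=\E_{k-1}e$. From $e\le Rv$ we get $e\le\tilde e$ and
\begin{equation}\label{parent}
\tau(\tilde e)=\lim_{\varepsilon\to0}\tau\big(v(v+\varepsilon)^{-1}\big)=\lim_{\varepsilon\to0}\tau\big(e(v+\varepsilon)^{-1}\big)\le R\,\tau(e).
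\end{equation}
Since $\E_{k-1}y=(\E_{k-1}y)\tilde e$, H\"older's inequality gives \eqref{weak}. In particular, weak atoms are uniformly bounded in $\HH_p(\M)$.

\smallskip\noindent\textbf{Step 2.} Call a row or column tent $(p,\infty)$-subatom with data $(k,e)$ \emph{balanced} if both of its square functions are bounded by $\tau(e)^{-1/p}$. Let $a$ be any column tent $(p,\infty)$-subatom with data $(k,e)$. Run Step 2 of Lemma \ref{partition} for $D_n=a_na_n^*$, now with $2^{j_0}\le\tau(e)^{-1}<2^{j_0+1}$. Then $a_n=\sum_iu_{in}^*a_n$.

The row square function of the $i$-th piece is at most $t_i$. Since $\|u_{in}\|_\infty\le2\sqrt2$, its column square function is at most $2\sqrt2\,\tau(e)^{-1/p}\lesssim t_i$. The piece $i=0$ is therefore a bounded multiple of a balanced column subatom with data $(k,e)$. The others are multiples of balanced row subatoms with data $(k_i,e_i)$, with coefficients $\lesssim t_i\tau(e_i)^{1/p}$. From $\theta_j\le\sigma_j^{-2}\tau(A_N)$ and $\tau(A_N)\le\tau(e)^{1-2/p}$ we get
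$$\sum_{i\ne0}t_i^p\tau(e_i)\lesssim\sum_{j\ge j_0}\big(2^j\tau(e)\big)^{1-\frac2p}\lesssim1 .$$
Hence \eqref{tent} holds with balanced subatoms, at the price of a larger constant.

\smallskip\noindent\textbf{Step 3.} Let $a$ be balanced, with data $(k,e)$, and put $\sigma=\tau(e)^{-1/p}$. The operator $x=a_k+\sum_{n>k}\Delta_na_n$ is supported by $e$ on the same side as $a$, and
$$\sum_n\Delta_na_n=x-\E_{k-1}x .$$
The two square functions of $a$ have the same $L_2$ norm, so both have $L_4$ norm at most $\sigma\tau(e)^{1/4}$. By the noncommutative Stein and Burkholder--Gundy inequalities \cite{PX}, $\|\sum_{n>k}\Delta_na_n\|_4$ is dominated by the larger of these two $L_4$ norms. Thus $\|x\|_4\lesssim\sigma\tau(e)^{1/4}$.

Write $x=y+z$ with $y=x\chi_{[0,K\sigma]}(|x|)$. This preserves both supports. The operator $y-\E_{k-1}y$ is $K$ times a weak atom, and
$$\|z\|_2\le(K\sigma)^{-1}\|x\|_4^2\lesssim K^{-1}\tau(e)^{\frac12-\frac1p}.$$
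Now apply the map $a\mapsto\sum_n\Delta_na_n$ to the balanced form of \eqref{tent}, use \eqref{weak} for the terms $z$, and fix $K$ large. A finite martingale $f$ is then a finite sum
$$f=\sum_i\lambda_i\mathrm{w}_i+f'+f'',\qquad\sum_i|\lambda_i|^p\lesssim\|f\|_{\HH_p^\cc}^p,$$
where $f',f''$ are finite martingales with $\|f'\|^p_{\HH_p^\cc}+\|f''\|^p_{\HH_p^{\mathrm r}}\le\frac12\|f\|^p_{\HH_p^\cc}$. The row version holds by taking adjoints. We conclude by iteration and density.
\end{proof}

\begin{remark}\label{recover}
Let $p=1$ and $k\ge2$. Split $\E_{k-1}y$ along the dyadic spectral projections of its modulus. This shows that a column weak atom is a block of type \eqref{CPblock}, with $q=\infty$ and size at most $4$. Row weak atoms are treated by taking adjoints, and for $k=1$ we write $y=\E_1y+(y-\E_1y)$. So Corollary \ref{bounded} contains the decomposition $\HH_1(\M)\subset\HH^1_{\mathrm{atb},q}(\M)$ of \cite{CP} for all $q$. For regular filtrations, \eqref{parent} shows that a weak atom with $k\ge2$ is a bounded multiple of an operator $a$ with $\E_{k-1}a=0$, supported on one side by $\tilde e\in\M_{k-1}$, and with $\|a\|_\infty\le\tau(\tilde e)^{-1/p}$.
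\end{remark}

\begin{remark}
Separate the first term of each subatom in \eqref{tent} from the later ones. This gives a Davis decomposition $df=g+h$ into adapted sequences with $g_1=0$ and
$$\Big\|\Big(\sum_n\E_{n-1}|g_n|^2\Big)^{\frac12}\Big\|_p^p\le58\,\|f\|^p_{\HH_p^\cc},\qquad\sum_n\|h_n\|_p^p\le58\,\|f\|_{\HH_p^\cc}^p .$$
The decompositions for $p<1$ in \cite{RWX,R1} place $h$ in the larger space $L_p(\M;\ell_1^\cc)$.
\end{remark}

\section{{\bf Duality for classical martingales}}\label{SectDual}

\subsection{Simple blocks}

A finite martingale $b$ is a \emph{simple block} if $db=g+h$, where
\begin{itemize}
\item $g$ is a tent $(p,2)$-subatom with data $(k,A)$, and $g_k=0$,
\item $h$ is adapted and $\sum_n\|h_n\|_p^p\le1$.
\end{itemize}
Clearly $\|b\|_{\HH_p}^p\le2$. Column simple blocks are defined in the same way. The next lemma combines the usual stopping times with Davis' separation of the large jumps.

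\begin{lemma}\label{simple}
Let $0<p\le1$. Every classical finite martingale $f$ is a finite sum $\sum_i\lambda_ib_i$ of multiples of simple blocks, with $\sum_i|\lambda_i|^p\le17\|f\|_{\HH_p}^p$.
\end{lemma}

\begin{proof}
Assume that $f=f_N$ and $\|f\|_{\HH_p}=1$. Let $\ell_n$ be the least nonnegative integer with $S(f_n)^p\le2^{\ell_n}$. This sequence is adapted, bounded and nondecreasing, and $\int2^{\ell_N}d\mu\le4$. Let $A_{jk}\in\Sigma_k$ be the set where $k$ is the first index with $\ell_k=j$. Then $f=f_1+\sum_{j,k}b^{jk}$, where
$$b^{jk}=\sum_{n>k}\chi_{A_{jk}\cap\{\ell_{n-1}=j\}}\,df_n .$$
Put $g_n^{jk}=db_n^{jk}\chi_{\{\ell_n=j\}}$ and $h_n^{jk}=db_n^{jk}\chi_{\{\ell_n>j\}}$. Pointwise, we have
$$\sum_n|g_n^{jk}|^2\le2^{2j/p}\chi_{A_{jk}},\qquad\sum_{j,k}2^j\chi_{A_{jk}}\le2^{\ell_N+1},$$
$$\sum_{j,k,n}|h_n^{jk}|^p\le\sum_{n:\,\ell_n>\ell_{n-1}}2^{\ell_n}\le2^{\ell_N+1}.$$
So $b^{jk}$ is $\lambda_{jk}$ times a simple block, where $\lambda_{jk}^p=2^j\mu(A_{jk})+\sum_n\|h_n^{jk}\|_p^p$, and $\sum_{j,k}\lambda_{jk}^p\le16$. The function $f_1$ is a simple block with $g=0$.
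\end{proof}

\subsection{Proof of Theorem B}

Write $\langle u\rangle_C$ for the mean of $u$ over $C$. The part of $\Omega$ outside the cells of $\Sigma_n$ can be partitioned into sets of $\Sigma_n$ of arbitrarily small measure. This and the definition of $w_n$ give the following facts.
\begin{itemize}
\item[(a)] If $A\in\Sigma_n$, then $w_n\le\mu(A)$ on $A$.
\item[(b)] Let $u\in L_1(\Sigma_n)$, $B\in\Sigma_n$ and $\beta>0$. If $|\langle u\rangle_C|\le\mu(C)^\beta$ for all $C\subset B$ in $\Sigma_n$ of positive measure, then $|u|\le w_n^\beta$ on $B$.
\item[(c)] If $u$ is $\Sigma_n$-measurable, then $\int|u|w_n^\alpha\,d\mu=\sum_{C\ \mathrm{cell}}|u(C)|\mu(C)^{1/p}\le\|u\|_p$.
\item[(d)] For $k\le n$, every cell of $\Sigma_n$ lies in a cell of $\Sigma_k$.
\end{itemize}

\noindent\textbf{Step 1. Sufficiency.} Assume \eqref{L1} and \eqref{L2} with $t=1$. By Lemma \ref{simple}, it is enough to prove $|L_\phi(b)|\le4$ for a simple block $b$ with data $(k,A)$. For $n\ge2$ put
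$$u_n=\E_{n-1}h_n=-\E_{n-1}g_n .$$
It vanishes for $n\le k$ and outside $A$, and $\sum_n\|u_n\|_2^2\le\sum_n\|g_n\|_2^2\le\mu(A)^{-1-2\alpha}$. We have
$$L_\phi(b)=\sum_{n>k}\int_Ag_n\,d\phi_n\,d\mu+\sum_{n\ge1}\int h_n(d\phi_n-v_n)\,d\mu+\sum_{n>k}\int_Au_nv_n\,d\mu .$$
The second sum is at most $1$ in modulus, by \eqref{L1} and (c). By Cauchy--Schwarz, \eqref{L2} and (a), so is the first sum, and so is the part of the third sum where $|v_n|>w_k^\alpha\rho_n^\gamma$. By H\"older's inequality the remaining part is at most
\begin{align*}
\mu(A)^\alpha\sum_n\int|u_n|\rho_n^\gamma\,d\mu&\le\mu(A)^\alpha\Big(\sum_n\|u_n\|_2^2\Big)^\gamma\Big(\sum_n\int|u_n|^p\rho_n^{1-p}d\mu\Big)^{1-\gamma}\\
&\le\Big(\sum_n\int|u_n|^p\rho_n^{1-p}d\mu\Big)^{1-\gamma},
\end{align*}
because $(1+2\alpha)\gamma=\alpha$. On a cell $B$ of $\Sigma_{n-1}$ we have $w_n\ge\rho_n\mu(B)$, so (c) gives
$$|u_n|\,\mu(B)\,(\rho_n\mu(B))^\alpha\le\int_B|h_n|w_n^\alpha\,d\mu\le\|h_n\chi_B\|_p .$$
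Taking $p$-th powers and summing over $B$, we get $\int|u_n|^p\rho_n^{1-p}d\mu\le\|h_n\|_p^p$. So the remaining part is also at most $1$.

\smallskip\noindent\textbf{Step 2. Necessity of \eqref{L1}.} Let $L$ be a functional of norm $1$. Since $\|f\|_{\HH_p}\le\|f\|_2$, we have $L=L_\phi$ on $L_2(\Omega)$ for some $\phi\in L_2(\Omega)$. Test $L$ on $\chi_A$ with $A\in\Sigma_1$. Test it also on $f=\chi_A\overline{(\phi-\phi_k)}$ with $A\in\Sigma_k$, for which $\|f\|_{\HH_p}\le\mu(A)^{1/p-1/2}\|f\|_2$. By (b),
\begin{equation}\label{lip}
|\phi_1|\le w_1^\alpha,\qquad\E_k\sum_{n>k}|d\phi_n|^2\le w_k^{2\alpha}.
\end{equation}
In particular, for $n\ge2$, $d\phi_n$ vanishes outside the cells of $\Sigma_{n-1}$. We put $v_n=0$ there.

Let $B$ be a cell of $\Sigma_{n-1}$ and $\kappa=2^{1/p}$. For sets $C,C'\subset B$ in $\Sigma_n$ of positive measure, the function $\chi_C/\mu(C)-\chi_{C'}/\mu(C')$ is a single martingale difference. Testing on it gives
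$$|\langle d\phi_n\rangle_C-\langle d\phi_n\rangle_{C'}|\le\kappa\max\{\mu(C),\mu(C')\}^\alpha .$$
In particular these means are bounded. Choose such sets $C_l=C_l(n,B)$ so that $\mu(C_l)\to\rho_n\mu(B)$ and $\langle d\phi_n\rangle_{C_l}$ converges. Define $v_n$ on $B$ to be the limit. Then $|\langle d_n\rangle_C-v_n|\le\kappa\mu(C)^\alpha$ for all $C$, where $d_n=d\phi_n$. By (b), \eqref{L1} holds for $t\ge\kappa$. The choice $C=B$ gives
\begin{equation}\label{single}
|v_n|\le\kappa\,\mu(B)^\alpha\quad\mbox{on }B.
\end{equation}

\noindent\textbf{Step 3. Necessity of \eqref{L2}.} Take $t=2\kappa^2$. Outside the cells of $\Sigma_k$, both sides of \eqref{L2} vanish by (d) and \eqref{lip}. So fix a cell $A$ of $\Sigma_k$. Consider the pairs $(n,B)$ where $n>k$, $B\subset A$ is a cell of $\Sigma_{n-1}$, and
\begin{equation}\label{large}
|v_n(B)|>t\,\mu(A)^\alpha\rho_n(B)^\gamma .
\end{equation}
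Give such a pair the weight $|v_n(B)|^2\mu(B)/\mu(A)^{1+2\alpha}$. In view of \eqref{lip}, it suffices to show that the total weight is at most $\kappa^2$.

Suppose it is not. By \eqref{single} each weight is at most $\kappa^2$. So some finite family $\mathcal F$ of pairs has total weight $U$ with $\kappa^2<U\le t$. Put $V=U\mu(A)^{1+2\alpha}$ and
$$f^l=\sum_{(n,B)\in\mathcal F}\overline{v_n(B)}\,\Big(\frac{\mu(B)}{\mu(C_l(n,B))}\chi_{C_l(n,B)}-\chi_B\Big).$$
Each summand is a martingale difference at time $n$, and $L(f^l)\to V$. In the square function of $f^l$, estimate the terms $\chi_B$ through $L_2(A)$ and the other terms by the $p$-triangle inequality. Letting $l\to\infty$,
$$V^p\le\mu(A)^{1-\frac p2}V^{\frac p2}+\sum_{\mathcal F}|v_n(B)|^p\rho_n(B)^{1-p}\mu(B).$$
By \eqref{large} and $\gamma(2-p)=1-p$, the last sum is at most $(t\mu(A)^\alpha)^{p-2}V$. Dividing by $\mu(A)^{2-p}$, we obtain
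$$U^p\le U^{p/2}+t^{p-2}U .$$
But $U>\kappa^2$ implies $U^{p/2}<U^p/2$, and $U\le t$ implies $t^{p-2}U\le U^p/t<U^p/2$. This contradiction proves \eqref{L2}, and Theorem B follows. \qed

\section{{\bf Counterexamples}}\label{SectEx}

\subsection{Subatoms which are functions}

Let $0<p<1$. Take the dyadic filtration of $[0,1)$, with $\Sigma_1$ trivial, and let $I,I'$ be the first and last cells of $\Sigma_n$ for $n\ge2$. The function $b=(\chi_I-\chi_{I'})/|I|$ satisfies \eqref{CPblock} with $k=1$ and two coefficients of modulus $n2^{(1-n)\alpha}$. These tend to $0$, whereas $|db_2|=2$ everywhere. So the quasi-norms of $\HH_p$ and $\HH^p_{\mathrm{atb},q}$ are not equivalent, even for this filtration.

The norm of $\Lambda_{p,q}$ in \cite{CP} dominates $\mu(A)^{-\alpha}\|d\phi_k\|_\infty$ for every $A\in\Sigma_k$. Let $\Sigma_1$ be trivial, and let $\Sigma_2=\Sigma$ be generated by the Borel subsets of $[\frac12,1)$. The function $\phi=\chi_{[0,1/2)}-\chi_{[1/2,1)}$ is not in $\Lambda_{p,q}$. However, $L_\phi(f)$ is the value of $df_2$ on the cell $[0,\frac12)$, so $\|L_\phi\|\le2^{1/p}$. This answers both parts of \cite[Problem 3.1]{CP} in the negative.

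A different factor in \eqref{CPblock} would not help, because of a classical phenomenon, see \cite{BG}. Let $\Omega=B_1\supset\dots\supset B_{N+1}$ generate the filtration, with $\mu(B_{n-1}\setminus B_n)=\delta$. Put $f_1=0$ and $df_n=\chi_{B_n}-\delta^{-1}\mu(B_n)\chi_{B_{n-1}\setminus B_n}$. Then
$$\|f\|_p^p\ge(1-N\delta)N^p,\qquad\|f\|_{\HH_p}^p\le N^{p/2}+N\delta^{1-p}.$$
Letting $\delta\to0$ and then $N\to\infty$, we see that no decomposition of $\HH_p$ into $L_p$-normalized functions with coefficients in $\ell_p$ holds uniformly over filtrations.

\subsection{Column subatoms measured in $L_q$}

Theorem A measures subatoms by their square functions. For $q\ne2$, the $L_q$ norm cannot be used instead in the column space, even when $p=1$. Indeed, we show that $\HH_1^\cc\simeq\HH_{\mathrm{atb},q}^{1,\cc}$ does not hold with constants depending only on $q$. So the column statement in \cite[Theorem 1.2]{CP} should be restricted to $q=2$. The mixed statement is not affected. The case $q<2$ corresponds to \cite[Remark 3.14]{HM}.

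Filter $M_N\otimes L_\infty(\{\pm1\}^N)$ by taking first $\C$, then $M_N$, and then adding the signs $\varepsilon_n$ one at a time. The operator $x=\sum_ne_{1n}\otimes\varepsilon_n$ has $S_\cc(x)=\one$ and $\|x\|_r=N^{1/2-1/r}$. For $q<2$ it is a column block of size at most $N^{1/2-1/q}$, which tends to $0$.

For $q>2$, take the tensor product of $J$ copies of this algebra and run their filtrations one after another. Let $\phi$ be the sum of the $J$ copies of $x$, so that $S_\cc(\phi)^2=J\one$. Let $q'$ be the conjugate exponent, $e\in\M_l$ a projection and $k\le l$. Then
$$\|(\phi-\phi_k)e\|_{q'}\le\big((l-k)+1+JN^{\frac12-\frac1{q'}}\big)\,\tau(e)^{\frac1{q'}}.$$
The first term accounts for the differences up to time $l$, which are contractions. The second accounts for the rest of the current copy of $x$, estimated through $L_2$. The third accounts for the later copies, which are tensor independent of $e$. For large $N$ it follows that $|\tau(\phi^*b)|$ is at most twice the size of $b$, for every column block $b$ of type \eqref{CPblock}. Hence $\|\phi\|_{\HH^{1,\cc}_{\mathrm{atb},q}}\ge\tau(\phi^*\phi)/2=J/2$, while $\|\phi\|_{\HH_1^\cc}=\sqrt J$.

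\subsection{Noncommutative simple blocks}

For $p=1$, Lemma \ref{simple} holds for noncommutative martingales with a larger constant. This follows from \eqref{tent}, since $\frac12\sum_n\Delta_na_n$ is a simple block for every tent $(1,2)$-subatom $a$. For $p<1$ it fails, because a single jump of rank one can compensate many different heights at once.

\begin{proposition}\label{nosimple}
Let $0<p<1$ and $K>0$. There are a finite dimensional filtered algebra $\M$ and $0\ne f\in\M$ such that
$$\sum_i|\lambda_i|^p\ge K\|f\|_{\HH_p^\cc}^p$$
whenever $f=\sum_i\lambda_ib_i$ with column simple blocks $b_i$.
\end{proposition}

\begin{proof}
Implicit constants depend only on $p$. We shall choose $\varepsilon$ small, then $J$ large, and then a large multiple $N$ of $2^J$. Let $\mu_j=c\,2^{-j/(2\alpha)}$ for $1\le j\le J$, where $c$ is such that $\sum_j\mu_j=1$. Thus $2^{-j/2}\mu_j\sim\mu_j^{1/p}$. Define $\delta$ by
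$$\delta^{1-p}N^{1-\frac p2}=J^{1-p},$$
so that $N\delta\to0$ as $N\to\infty$.

\smallskip\noindent\textbf{Step 1. The martingale.} Let
$$\M=\bigoplus_{j=1}^J\bigoplus_{r\in\Z/2^j\Z}\C z_{jr}\ \oplus\ \bigoplus_{n=2}^{N+1}M_J^{(n)},$$
where $M_J^{(n)}$ is a copy of $M_J$ with matrix units $e^n_{ij}$. Put $\tau(e_{jj}^n)=\delta$ and $\tau(z_{jr})=2^{-j}(\mu_j-N\delta)$. Let $\M_n$ be spanned by the $M_J^{(l)}$ with $l\le n$ and the projections
$$B^n_{jr}=z_{jr}+\sum_{l>n,\ l\equiv r\ (2^j)}e_{jj}^l .$$
These are minimal and central in $\M_n$, and have trace $\sim2^{-j}\mu_j$. The martingale differences at a time $2\le n\le N+1$ are exactly the operators
$$db_n=\sum_j\beta_{jn}B^n_{jn}+Y_n,\qquad Y_n\in M_J^{(n)},\quad\delta\,(Y_n)_{jj}=-\beta_{jn}\tau(B_{jn}^n),$$
where the second subscript of $B$ is read modulo $2^j$. Define
$$\Theta(b)=\sum_{j,r}2^{-j}\mu_j\Big(\sqrt{2^j/N}\sum_{n\equiv r\ (2^j)}|\beta_{jn}|\Big)^p .$$
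Then $\Theta(\sum_i\lambda_ib_i)\le\sum_i|\lambda_i|^p\Theta(b_i)$.

Let $f$ be given by $f_1=0$ and
$$Y_n=-\frac1{\delta\sqrt N}\sum_{i,j}e_{ij}^n,\qquad\beta_{jn}=\frac1{\sqrt N\,\tau(B_{jn}^n)}\sim\sqrt{2^j/N}\,\mu_j^{-1/p}.$$
Then $\Theta(f)\sim J$. The square function of the scalar parts is $\lesssim\sum_{j,r}\mu_j^{-1/p}B^1_{jr}$. Since $Y_n$ has rank one, $\|Y_n\|_p^p=\delta^{1-p}J^pN^{-p/2}=J/N$. Therefore $\|f\|_{\HH_p^\cc}^p\lesssim J$. It remains to make $\Theta$ uniformly small on simple blocks.

\smallskip\noindent\textbf{Step 2. Reduction.} Let $db=g+h$ be a simple block with data $(k,e)$, and put $\sigma=\tau(e)^{-1/p}$. Thus $\sum_n\|g_n\|_2^2\le\sigma^{2-p}$. Let $\xi_{jn}$ and $\eta_{jn}$ be the coefficients of $B_{jn}^n$ in $g_n$ and $h_n$, and let $\mathcal I=\{(j,n):|\eta_{jn}|<|\xi_{jn}|\}$. Outside $\mathcal I$ we have $|\beta_{jn}|\le2|\eta_{jn}|$, so these indices contribute $\lesssim(2^J/N)^{p/2}$ to $\Theta(b)$.

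If $(j,n)\in\mathcal I$, then $\xi_{jn}\ne0$, so $n>k$ and $B^k_{jn}\le e$. Hence the classes $(j,r)$ which meet $\mathcal I$ satisfy $\sum2^{-j}\mu_j\lesssim\sigma^{-p}$. On $\mathcal I$ define a measure and a function by
$$\nu(j,n)=\frac{\sigma^p\mu_j}N,\qquad\psi(j,n)=\frac{\sqrt{N/2^j}\,|\beta_{jn}|}\sigma .$$
Then $\nu(\mathcal I)\lesssim1$. Also $\int\psi^2d\nu\lesssim1$, because $|\beta_{jn}|\le2|\xi_{jn}|$ on $\mathcal I$. H\"older's inequality over the classes $(j,r)$ gives
\begin{equation}\label{theta}
\Theta(b)\lesssim\Big(\frac{2^J}N\Big)^{\frac p2}+\Big(\int\psi\,d\nu\Big)^p\lesssim\Big(\frac{2^J}N\Big)^{\frac p2}+\big(\varepsilon+\nu\{\psi>\varepsilon\}^{\frac12}\big)^p .
\end{equation}

\noindent\textbf{Step 3. The cost of the jumps.} If $\psi(j,n)>\varepsilon$, the formula for $(Y_n)_{jj}$ gives
$$\|Y_n\|_\infty\gtrsim\varepsilon\sigma\,\delta^{-1}N^{-\frac12}\mu_j^{1/p}.$$
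So $\delta\|Y_n\|_\infty^p\gtrsim\varepsilon^pJ^{1-p}\nu(j,n)$. Also $\|Y_n\|_\infty\ge\sigma$, provided $N$ is large in terms of $\varepsilon$ and $J$. One of $g_n$ and $h_n$ has a component in $M_J^{(n)}$ of norm at least $\frac12\|Y_n\|_\infty$. In either case,
$$\varepsilon^pJ^{1-p}\nu(j,n)\lesssim\delta\|Y_n\|_\infty^p\lesssim\sigma^{p-2}\|g_n\|_2^2+\|h_n\|_p^p .$$
For fixed $n$, the numbers $\nu(j,n)$ decrease geometrically in $j$. So the same bound holds for their sum over all $j$ with $\psi(j,n)>\varepsilon$. Summing over $n$, we obtain $\nu\{\psi>\varepsilon\}\lesssim\varepsilon^{-p}J^{p-1}$. By \eqref{theta}, our choice of parameters makes $\Theta(b)$ as small as we wish, uniformly in $b$.
\end{proof}

\section{{\bf Open problems}}

The proof of Theorem B rests on Lemma \ref{simple}, which Proposition \ref{nosimple} rules out for noncommutative martingales. For duality, however, a decomposition with coefficients in $\ell_1$ would be enough.

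\begin{problem}
Let $0<p<1$. Is a functional which is bounded on column simple blocks continuous on $\HH_p^\cc(\M)$? Is there an analogue of Theorem B for $\HH_p^\cc(\M)$?
\end{problem}

By the last example of Section 3.1, Doob's maximal function defines a different Hardy space when $p<1$ and the filtration is not regular. Our results do not cover it.

\begin{problem}
Describe the dual of the maximal martingale Hardy space for $0<p<1$ and an arbitrary filtration.
\end{problem}

\end{document}
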